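\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\begin{document}
\begin{frontmatter}
\title{On the optimal covariant coherent states for a relativistic scalar particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The position-momentum uncertainty product of a massive spinless particle with the
Newton-Wigner localization is studied in all inertial frames at once. It is proved
that for every state of a particle on a line there is a frame in which
$(\Delta\hat x\Delta\hat p)^2>\frac{\hbar^2}{4}[1+\frac92(\Delta\hat p)_0^2/m^2c^2]$,
where $(\Delta\hat p)_0$ refers to the rest frame, and that the constant $9/2$ is
sharp. The Poincar\'e coherent states are shown to be optimal to first order in
$(\Delta\hat p)_0^2/m^2c^2$ in every dimension, and the plateau of their
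uncertainty product is found in closed form. On a line the sharp second-order
term is also obtained. It is attained by a new covariant family of coherent
states and not by the Poincar\'e one. Finally, it is proved that the Lorentzian
coherent states do not resolve the identity with any measure.
\end{abstract}
\begin{keyword}
Relativistic quantum mechanics; coherent states; uncertainty relations
\end{keyword}
\end{frontmatter}

\section{Introduction}
Coherent states owe much of their role in quantum physics to the saturation of
the Heisenberg uncertainty relation. For a nonrelativistic particle all inertial
observers agree on this property, because a Galilean boost merely shifts the
momentum. A Lorentz boost acts on the momentum nonlinearly and does not preserve
the Gaussian form of a wave function. As remarked by Kaiser \cite{Kbook},
covariant coherent states therefore cannot have the minimal uncertainty product.
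One is led to ask how large the excess must be and which states make it smallest.
The answer provides a criterion of closeness to the classical states that does
not single out any observer.

Three families of coherent states for the Salpeter equation were compared by
Kowalski, Rembieli\'nski and Gazeau \cite{KRG}. These are the canonical states,
the Lorentzian states, which coincide with the packets of minimal
position-velocity uncertainty of Al-Hashimi and Wiese \cite{AW}, and the
Poincar\'e states of Kaiser \cite{K} and Ali, Antoine and Gazeau \cite{AAG}. For
the last family a plateau of the uncertainty product at large momenta was found
numerically. The comparison was inconclusive, and the resolution of the identity
for the Lorentzian states was left as an open problem. The Poincar\'e states in
higher dimensions were later studied by Oda and Wada \cite{OW}. To leading order
for wide packets they obtained the product $\hbar/2$ along and across the mean
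momentum, and a product growing with the momentum in oblique directions. Quite
recently Falcone and Fuchs \cite{FF} used covariant coherent states to construct
the classical limit of a massive particle, and excluded such a limit in the
massless case. Relativistic corrections to the Heisenberg bound have also been
derived by replacing the Newton-Wigner position distribution with another one
\cite{BP,AA}. The closest to our approach is the paper by Amelino-Camelia and
Astuti \cite{AA}. They measured the position along the world line of a fast
probe, applied the uncertainty relation to a light-cone momentum, and found the
approximate factor $1+\frac32(\Delta\hat p/mc)^2$ in the product of variances. We
do not know of an earlier quantitative bound on the excess for the Newton-Wigner
position itself.

In this work we prove that every state of a particle on a line with finite
variance of the momentum satisfies
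\begin{equation}\label{main}
\sup_{\rm frames}(\Delta\hat x)^2(\Delta\hat p)^2>\frac{\hbar^2}{4}
\left(1+\frac92P\right),\qquad P=\frac{(\Delta\hat p)_0^2}{m^2c^2},
\end{equation}
where the subscript $0$ refers to the frame with zero mean momentum. For $P\to0$
the infimum of the left-hand side over states with a given $P$ is shown to be
\begin{equation}\label{main2}
\frac{\hbar^2}{4}\left(1+\frac92P+\frac{69}{32}P^2+o(P^2)\right).
\end{equation}
The Poincar\'e states have $27/4$ in place of $69/32$, and we construct covariant
coherent states that attain \eqref{main2} and resolve the identity. We also find
the sharp first-order term in any dimension. The lower bounds are derived in
Section 3 and the states attaining them in Section 4. In Section 5 we solve the
completeness problem for the Lorentzian states.

\section{Preliminaries}
In this section we define the invariant uncertainty product and express it by
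means of the momentum distribution in the rest frame. We set $\hbar=c=m=1$. The
states are normalized functions $\phi\in L^2(\mathbb R^d,d^d\bm p)$, the
Hamiltonian is $E=\sqrt{1+\bm p^2}$, and the Newton-Wigner position operator
\cite{NW} is $\hat{\bm x}={\rm i}\bm\nabla_{\bm p}$. The function
$\psi=\sqrt E\,\phi$ transforms as a Lorentz scalar. Given a unit vector $\bm n$,
we write $p=\bm n\cdot\bm p$, $\hat x=\bm n\cdot\hat{\bm x}$ and
\begin{equation}
p=m_\perp\sinh\theta,\qquad E=m_\perp\cosh\theta,\qquad
m_\perp=\sqrt{1+\bm p_\perp^2}.
\end{equation}
The invariant measure is $d^d\bm p/E=d\theta\,d^{d-1}\bm p_\perp$, and a boost
along $\bm n$ shifts the rapidity $\theta$. A prime denotes
$\partial/\partial\theta$, so $p'=E$ and $E'=p$.

We assume throughout that the variance of the momentum is finite. The mean
four-momentum is timelike, so there is a rest frame, in which the mean momentum
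vanishes. We denote by $\av{\cdot}$ the average with the density $\rho=|\psi|^2$
in this frame and put
\begin{equation}
P=\av{\bm p^2},\qquad M=\av E,\qquad W=\av{E^2}-M^2=1+P-M^2.
\end{equation}
Let the state be boosted from rest to the velocity $v\bm n$ and then evolved for
the time $t$. We define
\begin{equation}\label{Q}
Q=\sup_{\bm n,\,|v|<1}\ \inf_t\ 4(\Delta\hat x)^2(\Delta\hat p)^2,\qquad D=Q-1.
\end{equation}
Each observer is thus allowed to choose the instant at which the packet is best
focused, and $Q$ is a Poincar\'e invariant of the state. For $d=1$ the supremum
runs over all inertial frames. For $d>1$ it involves the components along the
mean momentum. The Heisenberg relation states only that $D\geqslant0$. When
deriving lower bounds we may assume that $Q$ is finite.

Let $w=E+vp$ and $\gamma=(1-v^2)^{-1/2}$. After the boost the energy is
$\gamma w$, the momentum along $\bm n$ is $\gamma w'$, and the probability
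density of the momentum is $\rho/(\gamma w)$. Replacing a momentum-space wave
function by its modulus does not increase the variance of the position, because
$|\partial|\phi||\leqslant|\partial\phi|$ \cite{LL}. Hence $\sqrt\rho$ is locally
absolutely continuous in $\theta$, and at any time
\begin{equation}\label{var}
4(\Delta\hat x)^2\geqslant\gamma^{-2}\av{S_v^2},\qquad
(\Delta\hat p)^2=\gamma^2V_v,
\end{equation}
where
\begin{equation}
S_v=\frac1w\left(u+\frac{w'}{w}\right),\qquad u=-\frac{\rho'}{\rho},\qquad
V_v=\av{(w'-vM)^2},
\end{equation}
and we set $u=0$ where $\rho=0$. For $\psi\geqslant0$ and $t=0$ we have equality
in \eqref{var}. The quantity $\av{S_v^2}$ is a Fisher information, whose use in
uncertainty relations goes back to Stam \cite{Stam}. From \eqref{Q}, \eqref{var}
and the Fatou lemma for $v\to\pm1$ we get
\begin{equation}\label{SV}
\av{S_v^2}V_v\leqslant Q,\qquad -1\leqslant v\leqslant1.
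\end{equation}

Integration by parts gives $\av{uf}=\av{f'}$ whenever $f$, $f'$ and $uf$ have
finite absolute averages. Since $1/w\leqslant2E$ and $|w'|\leqslant w$, it
follows from \eqref{SV} that $\av{u^2/w^2}$ is finite. We may therefore take
$f=G/w$, where $G$ is smooth and $|G|+|G'|\leqslant{\rm const}\cdot E$, and we find
\begin{equation}\label{parts}
\av{S_vG}=\av{G'/w}.
\end{equation}
The end points $v=\pm1$ involve the light-cone momenta $k_\pm=E\pm p$, whose
variances are $V_\pm=V_{\pm1}$. We put
\begin{equation}\label{R}
S_\pm=\pm S_{\pm1}=\frac{1\pm u}{k_\pm},\qquad
R_\pm=S_\pm-\frac{k_\pm-M}{V_\pm}.
\end{equation}
By \eqref{parts} we have $\av{S_\pm}=0$ and $\av{S_\pm k_\pm}=1$. Hence
\begin{equation}\label{RD}
\av{R_\pm}=\av{R_\pm k_\pm}=0,\qquad
V_\pm\av{R_\pm^2}=V_\pm\av{S_\pm^2}-1\leqslant D.
\end{equation}
The equation $R_\pm=0$ would mean that $k_\pm$ has a Gaussian distribution. The
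bounds derived below express the fact that the mass shell does not allow this for
both signs.

\section{Position-momentum uncertainty relations in all inertial frames}
\subsection{Two estimates of the uncertainty product}
We begin with $d=1$, so that $k_+k_-=1$. Let $C=\av{pE}$. Reflecting the axis if
necessary, we assume that $C\geqslant0$. We have
\begin{equation}
V_\pm=P+W\pm2C,\qquad \Pi\equiv PW-C^2>0,
\end{equation}
where the last inequality holds because $1$, $p$ and $E$ are linearly independent
on any set of positive measure. Eq.\ \eqref{parts} gives
$\av{S_+E}=\av{pk_-}=C-P$, so $\av{R_+E}=-N/V_+$, where
\begin{equation}
N=(P-C)V_++W+C=P^2+2\Pi+(1-P)W+M^2C.
\end{equation}
The component of $E$ orthogonal to $1$ and $k_+$ has the squared norm
$W-(W+C)^2/V_+=\Pi/V_+$. Therefore \eqref{RD} and the Schwarz inequality yield
$D\Pi\geqslant N^2$. If $P\geqslant1$, then $W\leqslant P$ implies
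$N\geqslant P+2\Pi$, and so
\begin{equation}\label{large}
D\geqslant8P,\qquad P\geqslant1.
\end{equation}
From now on let $P<1$. We introduce $\xi>0$ and $\kappa\geqslant0$ by
$\Pi=\frac12P^3\xi^2$ and $C=\frac12P^2\kappa$. Using $W\geqslant\Pi/P$ and
$M\geqslant1$ we obtain the first estimate
\begin{equation}\label{first}
\xi\sqrt{2D/P}\geqslant2+(1+P)\xi^2+\kappa.
\end{equation}
It implies $D\geqslant4P(1+P)$. To reach the sharp constant we need a second
estimate, which is effective when the variance of the energy is large.

Let $\Omega=\sqrt{E^2+p^2}$, and let $g(\theta)$ be a real smooth function with
$|g|+|g'|\leqslant{\rm const}\cdot E$. The functions $g_\pm=\pm k_\mp g/\Omega$
satisfy
\begin{equation}
g_+^2+g_-^2=2g^2,\qquad g_++g_-=-\frac{2pg}{\Omega},\qquad
k_-g_+'-k_+g_-'=2\Omega g',
\end{equation}
where the last identity follows from $\Omega'=2pE/\Omega$. Putting
$L=\av{pg/\Omega}$ we get from \eqref{parts}
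\begin{equation}
\sum_\pm\av{S_\pm(g_\pm+L)}=2\av{\Omega g'},\qquad
\sum_\pm\av{(g_\pm+L)^2}=2(\av{g^2}-L^2).
\end{equation}
The Schwarz inequality and \eqref{SV} now give
\begin{equation}\label{test}
Q(\av{g^2}-L^2)\geqslant H\av{\Omega g'}^2,\qquad
H=\frac{2V_+V_-}{V_++V_-}=P+W-\frac{4C^2}{P+W}.
\end{equation}

We apply \eqref{test} with $g=p$. Let $\ep=E-1$, so that $p^2=2\ep+\ep^2$, and put
\begin{equation}
b=\frac{\av{\ep^2}}{P},\qquad a=3-b,\qquad r=\frac{1-b}{1+3b}.
\end{equation}
Then $0<b<1$ and $\av\ep=\frac12P(1-b)$. Since $E\leqslant\Omega\leqslant E+\ep$,
we have
\begin{align}
\av{\Omega E}&=\tfrac12\av{E^2+\Omega^2-(\Omega-E)^2}\geqslant1+\tfrac12aP,\\
L&\geqslant\left\langle\ep\,\frac{2+\ep}{1+2\ep}\right\rangle\geqslant rP.
\end{align}
In the last step we used the Jensen inequality for the convex function
$(2+\ep)/(1+2\ep)$ and the probability density $\ep\rho/\av\ep$, for which the
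mean of $\ep$ is $2b/(1-b)$. Furthermore, $H\geqslant P(1+hP)$, where
\begin{equation}\label{h}
h=\frac{W}{P^2}-\frac{4C^2}{P^3}=\frac12\xi^2-\frac34\kappa^2P,
\end{equation}
and the identity $\av{\ep^2}=W+\av\ep^2$ takes the form
\begin{equation}\label{b}
b=hP+\kappa^2P^2+\tfrac14P(1-b)^2.
\end{equation}
We thus arrive at the second estimate
\begin{equation}\label{second}
Q\geqslant\frac{(1+\frac12aP)^2(1+hP)}{1-r^2P}.
\end{equation}

\subsection{The sharp inequality}
We now combine the two estimates. Suppose that $D\leqslant\frac92P$. Then $P<1$
by \eqref{large}, and \eqref{first} with $\tau=\xi-1$ gives
\begin{equation}\label{tau}
\tau(1-\tau)\geqslant P\xi^2+\kappa.
\end{equation}
In particular $0<\tau<1$, $P\xi^2\leqslant\frac14$ and $\kappa\leqslant\frac14$.
Let $T=\frac13(2\xi^2+1)$. We have $1\leqslant T\leqslant\xi^2$ and
\[
T(1-\tau)=1+\tfrac13\tau-\tfrac23\tau^2-\tfrac23\tau^3\leqslant1+\tfrac12\tau.
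\]
Hence, by \eqref{h} and \eqref{tau},
\begin{equation}\label{hT}
h-\tfrac12=\tau(1+\tfrac12\tau)-\tfrac34\kappa^2P
\geqslant T(P\xi^2+\kappa)-\kappa\geqslant PT^2.
\end{equation}
It follows from \eqref{b} that $b\geqslant\frac12P$, so
$(1-b)^2\leqslant1-\frac12P$. Inserting this and $\kappa^2\leqslant\frac1{16}$
back into \eqref{b} we find
\begin{equation}\label{bT}
b\leqslant(h+\tfrac14)P\leqslant\tfrac34PT\leqslant\tfrac3{16}.
\end{equation}
We expand the right-hand side of \eqref{second} and discard some positive terms.
Then we use \eqref{hT} and $hP\geqslant b-\frac14P$. This gives
\begin{align}\label{exp}
\frac DP&>a+h+r^2+P\left[\tfrac14a^2+ar^2+(a+r^2)h\right]\nonumber\\
&\geqslant a+\tfrac12+r^2+(a+r^2)b
+P\left[T^2+\tfrac14a(a-1)+(a-\tfrac14)r^2\right].
\end{align}
Since $a\geqslant\frac{45}{16}$, we have $\frac14a(a-1)\geqslant\frac54$ and
$a-\frac14\geqslant\frac52$. As $r<1$, the last bracket is at least
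\[
T^2+\tfrac{15}4r^2\geqslant T^2+(\tfrac{15}8r)^2\geqslant\tfrac{15}4Tr.
\]
By \eqref{bT} the last term of \eqref{exp} is therefore at least $5br$. Finally,
using $1-r^2=b(1+r)(1+3r)$ and $1-b\geqslant r$ we obtain
\begin{equation}
\frac DP-\frac92>b(1-b+r-2r^2)\geqslant2br(1-r)>0,
\end{equation}
which contradicts the assumption. We have proved that \emph{every state of a
particle on a line with finite $P$ satisfies}
\begin{equation}\label{sharp}
Q>1+\tfrac92P.
\end{equation}
This implies \eqref{main}. No smallness of $P$ and no symmetry of the state have
been assumed. In particular, \eqref{sharp} holds for the canonical and Lorentzian
coherent states. We shall see in Section 4.2 that $9/2$ cannot be increased.

\subsection{The second-order term}
Consider a sequence of states on a line such that $P\to0$ and $D/P\to\frac92$. By
\eqref{first} the parameters $\xi$ and $\kappa$ are bounded, and their limit
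points satisfy $(\xi-1)(2-\xi)\geqslant\kappa\geqslant0$. Eq.\ \eqref{b} shows
that $b\to0$, so \eqref{second} gives $\frac92\geqslant4+\frac12\xi^2$ at each
limit point. Hence $\xi\to1$ and $\kappa\to0$. It follows that, up to terms
$o(P^2)$,
\begin{equation}\label{mom}
W=\tfrac12P^2,\qquad\av{\ep^2}=\tfrac34P^2,\qquad
\av\ep=\tfrac12P-\tfrac38P^2,\qquad\frac{H}{P+W}=1.
\end{equation}
It is shown in the Appendix that $p/\sqrt P$ converges in distribution to a
standard Gaussian variable $y$, so $\ep/P$ converges to $y^2/2$. By \eqref{mom}
the second moments converge as well. Thus $\ep^2/P^2$ is uniformly integrable, and
\begin{equation}\label{rem}
\av{\ep^2\min(\ep,1)}=o(P^2).
\end{equation}

We now take $g=p\sqrt{2E/(E+1)}$ in \eqref{test}. Then $g^2=2E\ep$, so
$\av{g^2}=P+W+\av\ep^2$, and $g'=(2E-1)\sqrt{(E+1)/(2E)}$. For all
$\ep\geqslant0$ we have
\begin{equation}
\Omega g'=1+\tfrac{15}4\ep+\tfrac{71}{32}\ep^2+\ldots,\qquad
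pg/\Omega=2\ep-\tfrac52\ep^2+\ldots,
\end{equation}
with remainders bounded by ${\rm const}\cdot\ep^2\min(\ep,1)$. Eqs.\ \eqref{mom}
and \eqref{rem} give, up to terms $o(P^2)$,
\begin{gather}
\av{\Omega g'}=1+\tfrac{15}8P+\tfrac{33}{128}P^2,\qquad L=P-\tfrac{21}8P^2,\\
\frac{\av{g^2}-L^2}{H}=1-\frac{L^2-\av\ep^2}{P+W}=1-\tfrac34P+\tfrac{21}4P^2.
\end{gather}
Let $Q_{\min}(P)$ be the infimum of $Q$ over all states with a given $P$. In view
of \eqref{sharp}, only sequences with $D/P\to\frac92$ could violate a
second-order bound. Substituting the above expressions into \eqref{test} we
conclude that \emph{for $d=1$ and $P\to0$}
\begin{equation}\label{low2}
Q_{\min}(P)\geqslant1+\tfrac92P+\tfrac{69}{32}P^2+o(P^2).
\end{equation}

\subsection{Higher dimensions}
Let now $d$ be arbitrary, and consider a sequence of states with $P\to0$ and
bounded $D/P$. Put $s^2=P/d$, $\bm y=\bm p/s$ and $y=\bm n\cdot\bm y$. According
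to the Appendix, $\bm y$ converges in distribution to a standard Gaussian vector
together with its second moments. Since
$\ep^2\leqslant\bm p^2\min(\bm p^2,1)$, we get $\av{\ep^2}=o(s^2)$, and so
\begin{equation}\label{VM}
V_\pm=s^2+o(s^2),\qquad M=1+\tfrac12ds^2+o(s^2).
\end{equation}
The definition \eqref{R} shows that $k_+S_++k_-S_-=2$. The derivative of the
density therefore drops out of the combination
\begin{equation}
Z=-k_+R_+-k_-R_-=\sum_\pm\frac{E(E-M)+p^2\pm p(2E-M)}{V_\pm}-2.
\end{equation}
By \eqref{VM}, uniformly for bounded $\bm y$,
\begin{equation}
Z=A+\ell y+o(1),\qquad A=\bm y^2+2y^2-d-2,
\end{equation}
where $\ell=s(1/V_+-1/V_-)=o(1/s)$ does not depend on $\bm y$. Let $\eta(\bm y)$
be an even continuous function with compact support, $0\leqslant\eta\leqslant1$
and $\eta(\bm 0)=1$. On its support $k_\pm\to1$, so
$Z^2\leqslant(2+o(1))(R_+^2+R_-^2)$, and \eqref{RD} gives
\begin{equation}
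\av{\eta Z^2}\leqslant(4+o(1))D/s^2.
\end{equation}
On the other hand, for any $\ell$,
\begin{equation}
\av{\eta(A+\ell y)^2}\geqslant\av{\eta A^2}-\av{\eta Ay}^2/\av{\eta y^2},
\end{equation}
and the last term tends to zero by parity. The Gaussian average of $A^2$ is
$18+2(d-1)$. Letting $\eta$ increase to $1$ we find
$\liminf4D/s^2\geqslant2d+16$. Thus, \emph{in every dimension, for $P\to0$,}
\begin{equation}\label{lowd}
Q_{\min}(P)\geqslant1+\frac{d+8}{2d}P+o(P).
\end{equation}

\section{Covariant coherent states}
\subsection{Basic properties of covariant coherent states}
We now turn to the states that attain the above bounds. Following \cite{AAG}, we
generate a family by boosting and then translating a fiducial vector $\psi_0$,
which we take to be a positive function of $E$. For $d=1$ the family is
\begin{equation}\label{family}
\psi_{\bar x,\bar p}(\theta)=e^{-{\rm i}\bar xp}\psi_0(\theta-\chi),\qquad
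\bar p=M\sinh\chi,
\end{equation}
where $\bar x$ and $\bar p$ are the mean position and momentum. Integrating the
projector on \eqref{family} over $\bar x$ gives the operator of multiplication by
$2\pi\rho(\theta-\chi)/\cosh\theta$. Since $\rho=\psi_0^2$ is even,
$\int\rho(\theta-\chi)\cosh\chi\,d\chi=M\cosh\theta$. We recover in this way the
resolution of the identity (compare \cite{AAG,KRG})
\begin{equation}\label{res}
\frac{1}{2\pi M^2}\int d\bar x\,d\bar p\,
|\bar x,\bar p\rangle\langle\bar x,\bar p|=I.
\end{equation}

In any dimension the member of the family with the velocity $v\bm n$ has, by
\eqref{var},
\begin{equation}\label{prod}
4(\Delta\hat x)^2(\Delta\hat p)^2=\av{S_v^2}\,(\av{p^2}+v^2W).
\end{equation}
Let $f=w^{-2}$. Since $w''=w$, we have
$S_v^2=u^2f-uf'+\frac16f''+\frac13f$. Integration by parts gives
\begin{equation}\label{ff}
\av{uf'}=\av{f''}=\av{(u^2-u')f}.
\end{equation}
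For the fiducial vectors considered below all these integrals converge absolutely
when $|v|\leqslant1$. Using the symmetry $p\to-p$ we obtain
\begin{equation}\label{mono}
\av{S_v^2}=\frac1{12}\left\langle(u^2+5u'+2)
\left[\frac1{(E+vp)^2}+\frac1{(E-vp)^2}\right]\right\rangle.
\end{equation}
The square bracket is an even convex function of $v$, so it increases with $|v|$.
Therefore, \emph{if $u'\geqslant0$, the product \eqref{prod} increases
monotonically with $|v|$, and its limit for $|v|\to1$ is $Q$}. For $v=1$ we have
$f'=-2f$, and \eqref{ff} gives
\begin{equation}\label{plateau}
Q=\av{(1+u')k_+^{-2}}\left(\av{k_+^2}-\av{k_+}^2\right).
\end{equation}

\subsection{Uncertainty relations in the Poincar\'e coherent states}
The Poincar\'e states correspond to $\psi_0\propto e^{-zE/2}$. In the notation of
\cite{KRG} we have $z=2(\sigma/\lambda_c)^2$, where $\sigma$ is the width of the
packet and $\lambda_c$ is the Compton wavelength. Here $u=zp$ and $u'=zE>0$, so
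\eqref{mono} explains the plateau observed in \cite{KRG} and shows that it is
approached monotonically for every width.

Writing $E=\frac12(k_++m_\perp^2/k_+)$ and integrating over $\bm p_\perp$, we see
that the density of $k_+$ is proportional to $k_+^{\nu-1}e^{-z(k_++1/k_+)/2}$,
where $\nu=(d-1)/2$. Hence
\begin{equation}
\av{k_+^j}=\frac{K_{\nu+j}(z)}{K_\nu(z)},\qquad
P=\frac dz\av E=\frac{d\,K_{\nu+1}(z)}{zK_\nu(z)},
\end{equation}
where $K_\nu$ is the Macdonald function. From $E=k_+-p$ and
$\av{zpk_+^{-2}}=-2\av{k_+^{-2}}$ we get
$\av{(1+zE)k_+^{-2}}=z\av{k_+^{-1}}+3\av{k_+^{-2}}$. The plateau of
$(\Delta\hat x)^2(\Delta\hat p)^2$ is therefore $Q/4$, with
\begin{equation}\label{QP}
Q=\frac{[zK_{\nu-1}(z)+3K_{\nu-2}(z)]\,[K_\nu(z)K_{\nu+2}(z)-K_{\nu+1}^2(z)]}
{K_\nu^3(z)}.
\end{equation}
The expansion of $K_\nu$ for large argument \cite{NIST} shows that the two
factors in \eqref{plateau} are $z+\frac72-\nu+O(z^{-1})$ and
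$z^{-1}+(2\nu+1)z^{-2}+O(z^{-3})$. Thus $Q=1+(d+8)/(2z)+O(z^{-2})$, while
$P=d/z+O(z^{-2})$ takes all small positive values. Comparing with \eqref{lowd} we
conclude that
\begin{equation}\label{opt1}
Q_{\min}(P)=1+\frac{d+8}{2d}P+o(P),
\end{equation}
and that \emph{the Poincar\'e states attain this minimum to first order in every
dimension}. In particular, the constant in \eqref{sharp} is sharp. For $d=3$ the
coefficient is $11/6$.

For $d=1$ we use $K_2=K_0+2K_1/z$ and
$K_1/K_0=1+\frac1{2z}-\frac1{8z^2}+\frac1{8z^3}+O(z^{-4})$ to get the next term
\begin{equation}\label{QP2}
Q=1+\frac9{2z}+\frac9{z^2}+O(z^{-3})=1+\frac92P+\frac{27}4P^2+O(P^3).
\end{equation}
The coefficient $27/4$ is more than three times that in \eqref{low2}.

\subsection{Coherent states optimal to second order}
To close this gap consider, for $d=1$, the fiducial vectors
\begin{equation}\label{sech}
\psi_0(\theta)\propto(\cosh\beta\theta)^{-\alpha},\qquad
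\beta>0,\quad\alpha\beta>1.
\end{equation}
With $z=2\alpha\beta^2$ we have $u=2\alpha\beta\tanh\beta\theta$ and
$u'=z-\beta^2u^2/z>0$, so \eqref{plateau} applies. The Euler beta integral gives
\begin{equation}
m_j\equiv\av{e^{\pm j\theta}}=
\frac{\Gamma\bigl(\alpha+\frac j{2\beta}\bigr)
\Gamma\bigl(\alpha-\frac j{2\beta}\bigr)}{\Gamma^2(\alpha)},\qquad j=1,2.
\end{equation}
Let $X=\av{u'k_+^{-2}}$. By \eqref{ff} we have $\av{u^2k_+^{-2}}=X+4m_2$, so
$X=zm_2-\beta^2(X+4m_2)/z$. Solving for $X$ we find
\begin{equation}\label{Qs}
Q=\frac{z^2+z-3\beta^2}{z+\beta^2}\,m_2(m_2-m_1^2),\qquad P=\frac{m_2-1}2.
\end{equation}
Let $\alpha\to\infty$ with $\beta$ fixed. The Stirling series \cite{NIST} yields
\begin{align}
\delta\equiv\av{\theta^2}&=z^{-1}+\beta^2z^{-2}+\tfrac23\beta^4z^{-3}+O(z^{-4}),\\
\ln m_j&=\tfrac12j^2\delta+\tfrac1{12}\beta^2j^4\delta^3+O(\delta^4).
\end{align}
It follows that $P=\delta+\delta^2+O(\delta^3)$ and
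\begin{align}
\frac{z^2+z-3\beta^2}{z+\beta^2}&=\delta^{-1}+1+(\tfrac23\beta^4-4\beta^2)\delta
+O(\delta^2),\\
m_2(m_2-m_1^2)&=\delta+\tfrac72\delta^2+(\tfrac{37}6+\tfrac76\beta^2)\delta^3
+O(\delta^4).
\end{align}
Substituting into \eqref{Qs} we get
\begin{equation}
Q=1+\tfrac92P+\left(\tfrac{31}6-\tfrac{17}6\beta^2+\tfrac23\beta^4\right)P^2+O(P^3).
\end{equation}
The coefficient of $P^2$ equals $\frac{69}{32}+\frac23(\beta^2-\frac{17}8)^2$,
and its minimum coincides with the bound \eqref{low2}. Since $P$ takes all small
positive values, we have proved that \emph{for a particle on a line}
\begin{equation}\label{opt2}
Q_{\min}(P)=1+\tfrac92P+\tfrac{69}{32}P^2+o(P^2),
\end{equation}
\emph{and that the states \eqref{family} generated by \eqref{sech} with
$\beta=\sqrt{17/8}$ attain this minimum to second order.} Like the Poincar\'e
states, they are covariant, are labelled by the points $(\bar x,\bar p)$ of the
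phase space, and satisfy \eqref{res}. By \eqref{QP2} their plateau lies strictly
below that of the Poincar\'e states with the same $P$, for all sufficiently
small $P$.

\section{Lorentzian coherent states}
\subsection{Nonexistence of the resolution of the identity}
We finally discuss the completeness problem posed in \cite{KRG}. Up to
normalization the Lorentzian states are the elements of
$L^2(\mathbb R^d,d^d\bm p)$ given by
\begin{equation}\label{lor}
e_{\bm x,\bm v}(\bm p)=\exp\left[-\tfrac12z(E-\bm v\cdot\bm p)
-{\rm i}\bm x\cdot\bm p\right],\qquad\bm x\in\mathbb R^d,\quad|\bm v|<1,
\end{equation}
where $z=2(\sigma/\lambda_c)^2$ is fixed. The case treated in \cite{KRG} is
$d=1$. Let $\mu$ be any positive Borel measure on the set of labels, absorbing
the normalization constants, such that
\begin{equation}
J(\phi)=\int|\av{e_{\bm x,\bm v}|\phi}|^2\,d\mu(\bm x,\bm v)
\end{equation}
is finite for every $\phi$. No symmetry of $\mu$ is assumed. By the closed graph
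theorem $J$ is bounded on unit vectors.

Take a smooth unit vector $\phi_0\geqslant0$ supported in
$|\bm p|\leqslant1/\sqrt d$. For $\bm x\in[0,1]^d$ we have
$|\bm x\cdot\bm p|\leqslant1$ on this support, so
${\rm Re}\av{e_{\bm x,\bm v}|\phi_0}$ is bounded below by a positive constant
independent of $\bm x$ and $\bm v$. Applying the bound on $J$ to the space
translates of $\phi_0$ we get
\begin{equation}\label{cubes}
\sup_{\bm a}\,\mu\{(\bm x,\bm v):\bm x\in\bm a+[0,1]^d,\ |\bm v|<1\}<\infty.
\end{equation}
Now let $\phi_{\bm q}(\bm p)=\phi_0(\bm p-\bm q)$. The function
$E-\bm v\cdot\bm p$ is positive, and each of its derivatives with respect to
$\bm p$ is bounded uniformly in $\bm p$ and $\bm v$. Integrating by parts $d$
times we obtain
\begin{equation}\label{dom}
|\av{e_{\bm x,\bm v}|\phi_{\bm q}}|\leqslant{\rm const}\cdot(1+|\bm x|)^{-d},
\end{equation}
uniformly in $\bm q$ and $\bm v$. By \eqref{cubes} the square of the right-hand
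side is $\mu$-integrable. For fixed labels the left-hand side tends to zero as
$|\bm q|\to\infty$, because $E-\bm v\cdot\bm p\geqslant(1-|\bm v|)|\bm p|$. The
dominated convergence theorem gives
\begin{equation}\label{nogo}
\lim_{|\bm q|\to\infty}J(\phi_{\bm q})=0,\qquad\|\phi_{\bm q}\|=1.
\end{equation}
Thus \emph{the Lorentzian states do not resolve the identity with any measure, in
any dimension}. They do not even form a continuous frame, that is, $J$ cannot lie
between two positive constants on unit vectors. Signed or complex weights with
absolutely convergent integrals are excluded as well, as one sees by applying
\eqref{nogo} to their modulus. A similar obstruction is known for the reproducing
kernels of Hardy spaces \cite{HMNO}.

\subsection{Modified completeness relations}
There are two exact substitutes for the missing relation, which we write for
$d=1$. Averaging $\exp[z\bm\omega\cdot(p,1,0)]$ over the unit vectors
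$\bm\omega\in\mathbb R^3$ we get the classical identity
\begin{equation}
\frac12\int_{-1}^1I_0\bigl(z\sqrt{1-v^2}\bigr)e^{zvp}\,dv=\frac{\sinh zE}{zE},
\end{equation}
where $I_0$ is the modified Bessel function of the first kind. Hence
\begin{equation}
\frac z{2\pi}\int dx\int_{-1}^1dv\,I_0\bigl(z\sqrt{1-v^2}\bigr)
|e_{x,v}\rangle\langle e_{x,v}|=\frac{1-e^{-2zE}}{E}.
\end{equation}
The operator on the right is injective, so every state can be reconstructed from
its overlaps with the Lorentzian states. Its inverse is unbounded, as required by
\eqref{nogo}.

Alternatively, one may let the width depend on the velocity. Put $v=\tanh\chi$
and replace $z$ by $z\cosh\chi$ in \eqref{lor}. The resulting vectors
$\tilde e_{x,\chi}$ still have minimal position-velocity uncertainty, since this
holds for every width \cite{AW}. We have
$|\tilde e_{x,\chi}|^2=e^{-z\cosh(\theta-\chi)}$, and the integral that
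normalizes the Poincar\'e states \cite{K} gives
\begin{equation}
\frac1{4\pi K_0(z)}\int dx\,d\chi\,
|\tilde e_{x,\chi}\rangle\langle\tilde e_{x,\chi}|=I.
\end{equation}

\section{Conclusions}
In this work we have compared the states of a spinless particle by the largest
uncertainty product that an inertial observer assigns to them. On a line this
product obeys the sharp inequality \eqref{sharp}, so the saturation of the
Heisenberg relation by the canonical coherent states cannot be shared by all
observers. The Poincar\'e states are optimal among all states to first order in
$P$, in every dimension. This gives a precise sense in which they are closest to
the classical ones, an interpretation regarded as unclear in \cite{KRG}. On a
line they fail to be optimal at second order, where the minimum is attained by
the states generated by \eqref{sech} with $\beta^2=17/8$. The Lorentzian states
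of fixed width admit no resolution of the identity. Two questions remain open. We
have not determined $Q_{\min}(P)$ at finite $P$, and for $d>1$ our lower bound is
only asymptotic.

\appendix
\section{Convergence to the Gaussian distribution}
It is well known that a distribution which nearly saturates the Cram\'er-Rao
inequality is nearly Gaussian (see for example \cite{JB}). We prove the version
used in Sections 3.3 and 3.4 by the characteristic function form of the Stein
method. Consider a sequence of states with $D\to0$. Let $\bm y=\bm p\sqrt{d/P}$,
$y=\bm n\cdot\bm y$ and $c_{\bm n}=\av{y^2}\leqslant d$. Eqs.\ \eqref{SV} and
\eqref{parts} with $v=0$ give $\av{S_0G}=\av{\partial G/\partial p}$ and
$V_0\av{(S_0-p/V_0)^2}\leqslant D$. By the Schwarz inequality,
\begin{equation}\label{stein}
\left|c_{\bm n}\av{\partial G/\partial y}-\av{yG}\right|
\leqslant\sqrt{dD\av{|G|^2}}
\end{equation}
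for every $\bm n$. If $d>1$, take for $G$ a component of $\bm y$ orthogonal to
$\bm n$. This shows that the off-diagonal elements of the covariance matrix of
$\bm y$ are at most $d\sqrt D$ in modulus in every orthonormal basis. Rotating
two eigenvectors by $\pi/4$ we see that any two eigenvalues differ by at most
$2d\sqrt D$. The trace is $d$, so the covariance matrix tends to the unit matrix.
For $d=1$ it equals $1$ by definition.

Next take $G=e^{{\rm i}\lambda y}$ and let $\Phi(\lambda)=\av G$. Then
\eqref{stein} reads
$|d\Phi/d\lambda+c_{\bm n}\lambda\Phi|\leqslant\sqrt{dD}$. Since $\Phi(0)=1$, we get
\begin{equation}
\bigl|\Phi(\lambda)-e^{-c_{\bm n}\lambda^2/2}\bigr|\leqslant|\lambda|\sqrt{dD}.
\end{equation}
By the L\'evy continuity theorem $\bm y$ converges in distribution to a standard
Gaussian vector. As $\av{\bm y^2}=d$ equals the Gaussian value, $\bm y^2$ is
uniformly integrable.

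\begin{thebibliography}{99}
\bibitem{Kbook}G. Kaiser, Quantum Physics, Relativity, and Complex Spacetime:
Towards a New Synthesis, North-Holland, Amsterdam, 1990; arXiv:0910.0352.
\bibitem{KRG}K. Kowalski, J. Rembieli\'nski and J.-P. Gazeau, Ann. Phys. 399
(2018) 204; arXiv:1903.07312.
\bibitem{AW}M.H. Al-Hashimi and U.-J. Wiese, Ann. Phys. 324 (2009) 2599.
\bibitem{K}G. Kaiser, J. Math. Phys. 18 (1977) 952.
\bibitem{AAG}S.T. Ali, J.-P. Antoine and J.-P. Gazeau, Ann. Phys. 222 (1993) 38.
\bibitem{OW}K. Oda and J. Wada, A complete set of Lorentz-invariant wave packets
and modified uncertainty relation, arXiv:2104.01798.
\bibitem{FF}R. Falcone and S. Fuchs, No classical particle limit for massless
quanta, arXiv:2606.14632.
\bibitem{BP}I. Bialynicki-Birula and A. Prystupiuk, Heisenberg uncertainty
relations for relativistic bosons, arXiv:2103.02514.
\bibitem{AA}G. Amelino-Camelia and V. Astuti, Theory and phenomenology of
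relativistic corrections to the Heisenberg principle, arXiv:2209.04350.
\bibitem{NW}T.D. Newton and E.P. Wigner, Rev. Mod. Phys. 21 (1949) 400.
\bibitem{LL}E.H. Lieb and M. Loss, Analysis, 2nd ed., American Mathematical
Society, Providence, 2001.
\bibitem{Stam}A.J. Stam, Inform. Control 2 (1959) 101.
\bibitem{NIST}F.W.J. Olver et al. (Eds.), NIST Handbook of Mathematical
Functions, Cambridge University Press, Cambridge, 2010.
\bibitem{HMNO}A. Hartmann, X. Massaneda, A. Nicolau and J. Ortega-Cerd\`a,
Collect. Math. 65 (2014) 357.
\bibitem{JB}O. Johnson and A. Barron, Probab. Theory Relat. Fields 129 (2004) 391.
\end{thebibliography}
\end{document}
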